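\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\Pl}{\mathfrak{P}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The Moore--Read Hamiltonian from pair potentials]{Emergence of the Moore--Read Hamiltonian\\ from short-range pair potentials}
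\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the three-body parent Hamiltonian of the Moore--Read Pfaffian state from a Schr\"odinger operator with two-body forces. We consider spinless fermions in the plane, in a constant magnetic field, with a radial pair potential of range $a$ and size at most a small constant times $a^{-2}$. Suppose that the potential does not shift the two-particle levels of relative angular momentum $1$ and $3$, and that its fourth moment does not vanish. Then the Hamiltonian, divided by a coupling constant of order $a^8$, converges in norm-resolvent sense to the Moore--Read Hamiltonian as $a\to0$. The three-body coupling is generated by Landau level mixing, and it is automatically repulsive.

For a class of weaker potentials we prove a two-sided operator inequality between the two Hamiltonians whose error per particle is small uniformly in the particle number. It follows that the two-body system forms an incompressible droplet of filling factor $1/2$ in the joint limit of short range and large particle number.
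\end{abstract}

\maketitle

\section{Introduction}

Moore and Read \cite{MR} proposed the wave function
\begin{equation}\label{pf}
\Psi^{\rm Pf}_N=C_N\Pf\Big(\frac1{z_i-z_j}\Big)\prod_{i<j}(z_i-z_j)^2\prod_i \rme^{-|z_i|^2/2}
\end{equation}
for an even number $N$ of spin-polarized electrons at filling factor $1/2$. It is the prototype of a non-Abelian quantum Hall state and, together with its particle-hole conjugate, a leading candidate for the plateau observed at filling $5/2$ \cite{W}. It is an exact ground state of the operator
\begin{equation}\label{hf}
\hf=\sum_{i<j<k}\Pi_{ijk},
\end{equation}
where $\Pi_{ijk}$ projects three particles onto their most compact state in the lowest Landau level (LLL) \cite{GWW,RR}. This is a three-body interaction, whereas electrons and atoms interact through pair forces. The evidence that pair forces can produce the state \eqref{pf} has come mainly from numerical work \cite{Morf,RH}.

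For Laughlin states the corresponding question is well understood. Their parent Hamiltonians, the pseudo-potentials of Haldane \cite{H}, are two-body operators and describe repulsive potentials of short range \cite{TK}. Lewin and Seiringer \cite{LS} proved this for bosons in the lowest angular momentum channel. Seiringer and Yngvason \cite{SY} proved it for all channels, at fixed $N$: a potential $v\geq0$ of range $a$ produces the pseudo-potential of relative angular momentum $\ell\geq1$ at energies of order $a^{2\ell}$. Only two-body operators appear in this cascade.

On the side of the parent Hamiltonians there has been much recent progress. A spectral gap uniform in $N$ is now known for the Laughlin state at filling $1/3$ \cite{OAI,SK,Gao}. Seidel and Tang \cite{ST} proved one for the bosonic Moore--Read Hamiltonian and announced one for \eqref{hf}. These works take the parent Hamiltonian as given, which makes it natural to ask whether \eqref{hf} describes any system with pair forces.

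We show that it does. For fermions, the cascade of \cite{SY} has the steps $a^2,a^6,a^{10},\dots$. A three-body contact interaction has the order $a^8$, between the second and the third step. If the potential is allowed to change sign, two conditions remove the first two steps. We prove that what remains is $g\,\hf$, where to leading order in the strength of the potential
\begin{equation}\label{g0}
g\approx g_0:=\frac1{96\pi^2}\Big(\int_{\R^2}|x|^4\,v(|x|)\,dx\Big)^2 .
\end{equation}
No tuning is needed for the form of the three-body term or for its sign. In terms of Haldane's coefficients, $g_0\approx\frac83V_2^2$. Thus the Pfaffian is stabilized by the even pseudo-potential $V_2$, which has no effect on spinless fermions within the LLL.

The sign comes from the Pauli principle. If particle $1$ is close to particles $2$ and $3$, the kinetic energy contains a cross term between the two correlation factors, proportional to the cosine of the angle at particle $1$. Its angular average would vanish, but antisymmetry favors configurations with $2$ and $3$ on opposite sides, and this raises the energy.

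Theorem~\ref{thm:1} is the convergence statement at fixed $N$. Theorem~\ref{thm:2} is uniform in $N$. It implies that for any prescribed accuracy there is one smooth pair potential whose Hamiltonian agrees with $g_0\hf$ at low energy, to that accuracy per particle, for all particle numbers.

Three-body terms due to Landau level mixing are familiar from formal perturbation theory \cite{BN,SM,Y}. For the Coulomb potential they are corrections to a dominant two-body term, and are not of the form \eqref{hf}. The idea of cancelling the two-body interaction in order to expose a three-body one is known from the physics of cold gases; see Petrov \cite{P}. Our constant $g$ is a magnetic analogue of the scattering hypervolume of Tan and Wang \cite{Tan,WT}. In the proofs we use a coupled-cluster ansatz, the local exclusion argument of Dyson and Lenard \cite{DL}, and a Schrieffer--Wolff transformation with extensive error bounds, as for lattice systems in \cite{BDL}.

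We should also say what is not proved. Our potentials are tuned and change sign, and nothing is claimed for the Coulomb potential. The error in Theorem~\ref{thm:2} is small but extensive, so it does not give a spectral gap uniform in $N$ for the two-body Hamiltonian.

\section{Model and main results}

We use the units of \cite{SY} and identify $x\in\R^2$ with $z=x^{(1)}+\rmi x^{(2)}$. The one-particle operator $h=(-\rmi\nabla-x^\perp)^2-2$ has spectrum $\{0,4,8,\dots\}$. Its kernel is the LLL, spanned by $\varphi_j=(\pi j!)^{-1/2}z^j\rme^{-|z|^2/2}$, $j\geq0$. On the antisymmetric space $\Hh_N=\bigwedge^NL^2(\R^2)$ let
\begin{equation}
H=K+\sum_{i<j}v_{ij},\qquad K=\sum_{i=1}^Nh_i,\qquad v_{ij}=v(|x_i-x_j|).
\end{equation}
We write $\PP$ for the projection onto $\ker K$, and $\QQ=1-\PP$. The total angular momentum $\Ll$ commutes with $H$.

The operator $\Pi=\Pi_{123}$ in \eqref{hf} is the orthogonal projection in $L^2(\R^6)$ onto the functions
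\[
\Delta\cdot G(z_1+z_2+z_3)\,\rme^{-\sum|z_i|^2/2},\qquad \Delta=(z_1-z_2)(z_1-z_3)(z_2-z_3),
\]
with $G$ entire. So $\hf$ is defined on all of $\Hh_N$ and commutes with $K$ and $\Ll$. We use the following known fact \cite{RR}. For even $N$, the kernel of $\hf$ in $\Ran\PP$ contains no state of angular momentum less than
\[
L_N=N(2N-3)/2,
\]
and at angular momentum $L_N$ it is spanned by \eqref{pf}.

For two particles, put $\zeta=z_1-z_2$ and $r=|\zeta|$. On functions of the form $f(r)\zeta^\ell G(z_1+z_2)\rme^{-(|z_1|^2+|z_2|^2)/2}$ with $G$ entire, $h_1+h_2$ acts on $f$ as
\begin{equation}\label{Al}
\A_\ell f=-2\rho_\ell^{-1}(\rho_\ell f')',\qquad \rho_\ell(r)=r^{2\ell+1}\rme^{-r^2/2}.
\end{equation}
Haldane's coefficients are $V_\ell=\int v\rho_\ell\big/\!\int\rho_\ell$. For $0<a\leq1$ and $\eps,\kappa>0$ we consider real radial potentials with the following properties.
\begin{itemize}
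\item[(A)] $|v(r)|\leq\eps a^{-2}$, and $v(r)=0$ for $r>a$.
\item[(B)] For $\ell=1$ and $\ell=3$, the equation $\A_\ell f_\ell+vf_\ell=0$ has a bounded solution on $(0,\infty)$ with $f_\ell(r)=1$ for $r\geq a$.
\item[(C)] $\big|\int_{\R^2}|x|^4v\big|\geq\kappa\eps a^4$.
\end{itemize}
Condition (B) says that the two-particle levels with $\ell=1,3$ stay at zero energy, with all Landau level mixing taken into account. It is the magnetic version of the vanishing of the scattering parameters $b_1$ and $b_3$ of \cite{SY}.

\begin{theorem}\label{thm:1}
For every $\kappa>0$ there is $\eps_0>0$ with the following property. Fix $0<\eps\leq\eps_0$, and for each small $a$ let $v$ satisfy {\rm(A)--(C)}. Then there are numbers
\[
g=g_0\big(1+O(\eps+a^2)\big)>0,
\]
independent of $N$, such that for every $N\geq3$ and $\mu>0$ the operator $\mu+g^{-1}H$ is positive for small $a$, and
\begin{equation}
\lim_{a\to0}\big\|(\mu+g^{-1}H)^{-1}-(\mu+\hf)^{-1}\PP\big\|=0 .
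\end{equation}
\end{theorem}

Adding $\omega\Ll$ to $H$, with $\omega>0$ small, is the same as adding a harmonic trap and changing the field slightly, because
\[
h+\omega\Ll=\big(-\rmi\nabla-(1-\tfrac\omega2)x^\perp\big)^2+(\omega-\tfrac{\omega^2}4)|x|^2-2 .
\]

\begin{corollary}\label{cor:1}
In the setting of Theorem~\ref{thm:1}, fix an even $N\geq4$. In each sector of $\Ll$, the eigenvalues of $g^{-1}H$ converge, with multiplicities, to those of $\hf$ on the LLL, and all further eigenvalues tend to $+\infty$. If $\lambda>0$ is small enough, the ground state of $H+g\lambda\Ll$ is unique for small $a$ and converges to $\Psi_N^{\rm Pf}$ in $L^2$, up to a phase.
\end{corollary}

\begin{remark}
In particular, the degeneracies of the Moore--Read quasi-hole states \cite{RR} appear in the spectrum of $H$. If $\hf\geq\gamma$ on the complement of its kernel, as announced in \cite{ST} with $\gamma=1/100$, these states are separated from the rest of the spectrum by $(\gamma-o(1))g$. We do not use that announcement.
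\end{remark}

Potentials with the properties (A)--(C) are easy to construct. Fix real functions $w,w_1,w_3\in C_c^\infty(0,1)$ with
\begin{equation}\label{w}
\int w\,r^{2\ell+1}dr=0,\qquad \int w_j\,r^{2\ell+1}dr=\delta_{j\ell}\quad(j,\ell\in\{1,3\}),\qquad \int w\,r^5dr\neq0,
\end{equation}
and put
\begin{equation}\label{family}
v(r)=\eps a^{-2}\rme^{r^2/2}\,(w+s_1w_1+s_3w_3)(r/a).
\end{equation}
By Lemma~\ref{lem:tune} below, for small $\eps$ there are $s_1,s_3=O(\eps)$ such that (B) holds. We always make such a choice. For small $\eps$ and $a$, (A) and (C) then hold with $\eps$ replaced by a constant multiple, and $g_0$ is of order $\eps^2a^8$.

\begin{theorem}\label{thm:2}
Assume in addition that $\int w\,r^{2\ell+1}dr=0$ for $\ell=5,7$. There is a constant $C$, depending only on $w,w_1,w_3$, such that for $a,\eps\leq1/C$ and every $N$ there is a unitary $U$ on $\Hh_N$ with
\begin{equation}\label{main2}
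(1-C\eps)K+g_0(\hf-\delta N)\leq U^*HU\leq(1+C\eps)K+g_0(\hf+\delta N),
\end{equation}
where
\[
\delta=C\big(\eps a^{-8}+a^2+a^{10}\eps^{-1}\big).
\]
The operator $U$ commutes with $\Ll$ and with magnetic translations. It satisfies $\|U^*BU-B\|\leq C\eps aN$ for $B=\hf$, and for $B=\sum_ib(x_i)$ with $|b|\leq1$.
\end{theorem}

We now take $\eps=a^9$, so that $\delta\leq Ca$. Let $E(N,L)$ be the lowest eigenvalue of $H$ in the sector $\Ll=L$, that is, the Yrast energy.

\begin{corollary}\label{cor:2}
In the setting of Theorem~\ref{thm:2}, let $\eps=a^9$ and let $N$ be even.
\begin{enumerate}
\item If $L\geq L_N$, then $|E(N,L)|\leq Ca\,g_0N$, and every normalized ground state $\Psi$ of this sector satisfies $\langle\Psi,(K+\hf)\Psi\rangle\leq CaN$.
\item For every $\lambda<1$ there is $c>0$ such that $E(N,L)\geq c\,g_0N$ whenever $L\leq\lambda N^2$, $a\leq c$ and $N\geq1/c$.
\item Along any sequence with $a\to0$, $N\to\infty$, $L\geq L_N$ and $L/N^2\to1$, the one-particle densities of the ground states satisfy
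\[
\rho_\Psi(\sqrt N x)\rightharpoonup(2\pi)^{-1}\,\mathbf 1(|x|\leq\sqrt2).
\]
\end{enumerate}
\end{corollary}

No relation between $a$ and $N$ is assumed here. A filled Landau level has density $1/\pi$, so the droplet in (3) has filling factor $1/2$. Part (1) says that it has the three-body correlations of the Pfaffian, and part (2) that compressing it costs an extensive energy.

\section{Proof of Theorem~\ref{thm:1}}

\subsection{Estimates near the diagonals}

Let $p$ be the one-particle projection onto the LLL, and put $q=1-p$, $P_{ij}=p_ip_j$ and $Q_{ij}=1-P_{ij}$. We write $\tau_y$, $y\in\R^2$, for the magnetic translations.

For a set $I$ of $n$ particles, the LLL in these variables is the tensor product of a center-of-mass space and the space of analytic functions of the differences $z_i-z_j$. Let $\Pi_I^{(d)}$ project onto the part of this space with degree $d$ in the differences. For a pair this is Haldane's projection, and we denote it by $\Pl^{(d)}_{ij}$.

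An operator on this space that commutes with magnetic translations acts only on the second factor. If it also commutes with rotations, it preserves $d$. This applies in particular to $\Pl_{ij}^{(\ell)}$ with $i,j\in I$. On antisymmetric functions we have $d\geq3$ if $n\geq3$, and $\Pi^{(3)}_{ijk}=\Pi_{ijk}$.

Let $\chi_I$ be the indicator function of the set where the particles in $I$ have mutual distances at most a fixed multiple of $a$. We call the support of $\chi_{ij}$ a tube. Finally, put $\|\Psi\|_\pm=\|(K+1)^{\pm1/2}\Psi\|$.

\begin{lemma}\label{lem:diag}
With $n=|I|$ we have
\begin{align}
\|\chi_I\Pi_I^{(d)}\|&\leq (C_na)^{d+n-1}/\sqrt{d!},\label{cluster}\\
\sum_{|I|=n}\Pi_I^{(d)}&\leq n(d+1)^nN\quad\text{on }\Hh_N.\label{count}
\end{align}
For $\Psi\in\Hh_N$,
\begin{equation}\label{tube}
\|\chi_{ij}\Psi\|\leq Ca\|\Psi\|_+,\qquad\|\chi_{ij}\Psi\|\leq Ca^{3/2}\|(K+1)\Psi\|.
\end{equation}
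\end{lemma}

\begin{proof}
Use orthonormal relative coordinates $\eta\in\C^{n-1}$. A homogeneous polynomial of degree $d$ with unit norm in $L^2(\rme^{-|\eta|^2}d\eta)$ is bounded by $|\eta|^d/\sqrt{d!}$. Integration over $|\eta|\leq C_na$ gives \eqref{cluster}.

The coherent state resolution for the center of mass reads
\begin{equation}\label{coh}
\Pi^{(d)}_I=\frac n\pi\int\tau_y\,\Pi^{(d)}_{I,0}\,\tau_y^*\,dy,
\end{equation}
where $\Pi^{(d)}_{I,0}$ has the center of mass in its ground state. The range of $\Pi^{(d)}_{I,0}$ involves only $\varphi_0,\dots,\varphi_d$. Let $\mathcal N_d\leq d+1$ be the number of particles in these orbitals. Then $\sum_I\Pi^{(d)}_{I,0}\leq\binom{\mathcal N_d}n\leq(d+1)^{n-1}\mathcal N_d$. Since $\pi^{-1}\int\tau_y\mathcal N_d\tau_y^*dy=(d+1)\sum_ip_i$, we get \eqref{count}.

The operator $h_i+h_j$ is the sum of a non-negative operator in the center of mass and a shifted magnetic Laplacian in $\zeta=z_i-z_j$. Moreover, $\Psi$ is odd in $\zeta$. So it has mean zero on discs centered at $\zeta=0$, and Poincar\'e's inequality gives the first bound in \eqref{tube}. The second follows from local elliptic regularity, the embedding $H^2\subset C^{1/2}$ in the variable $\zeta$, and the vanishing of $\Psi$ at $\zeta=0$.
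\end{proof}

The next lemma controls the potential uniformly in $N$, although it has no sign. Let $P_{ij}^{\geq\ell}=\sum_{m\geq\ell}\Pl^{(m)}_{ij}$.

\begin{lemma}\label{lem:form}
If $v$ satisfies {\rm(A)}, then on $\Hh_N$
\begin{equation}\label{form}
\sum_{i<j}Q_{ij}|v_{ij}|Q_{ij}\leq C\eps K,\qquad\sum_{i<j}P^{\geq\ell}_{ij}|v_{ij}|P^{\geq\ell}_{ij}\leq C_\ell\,\eps a^{2\ell}N,
\end{equation}
with constants independent of $N$. In particular, $\pm\sum_{i<j}v_{ij}\leq C\eps(K+a^2N)$.
\end{lemma}

\begin{proof}
The second inequality follows from \eqref{cluster} and \eqref{count}, because $|v_{ij}|$ conserves the relative angular momentum of the pair.

For the first, write $Q_{ij}=q_ip_j+p_iq_j+q_iq_j$. By the Cauchy--Schwarz inequality it suffices to bound the three diagonal terms. For fixed $x_i$, the operator $p|v(|x_i-\cdot|)|p$ has trace $\|v\|_{L^1(\R^2)}/\pi\leq\eps$. By the Pauli principle,
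\[
\sum_{i\neq j}q_ip_j|v_{ij}|p_jq_i\leq\eps\sum_iq_i\leq\eps K/4 .
\]

For the remaining term we first show that, for any number of fermions,
\begin{equation}\label{excl}
a^{-2}\sum_{i<j}\mathbf 1(|x_i-x_j|\leq a)\leq C\sum_i(h_i+2).
\end{equation}
Let $n_y$ be the number of particles in the disc $D_y$ of radius $a$ around $y$. The left side is at most $Ca^{-4}\int n_y(n_y-1)\,dy$. The sum of the lowest $n$ Neumann eigenvalues of $D_y$ is at least $c\,n(n-1)a^{-2}$, and in a suitable gauge the vector potential is bounded by $a$ on $D_y$. Hence $ca^{-2}\langle n_y(n_y-1)\rangle$ is at most twice the magnetic kinetic energy in $D_y$ plus $2a^2\langle n_y\rangle$. Integrating over $y$ and using $h+2\geq2$ gives \eqref{excl}.

The operator $\sum q_iq_j|v_{ij}|q_iq_j$ is diagonal with respect to the set of particles that lie in $\Ran q$. We apply \eqref{excl} to these particles and use $h+2\leq\frac32h$ on $\Ran q$.

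The last statement follows from $\pm v\leq2Q|v|Q+2P|v|P$ and $P=P^{\geq1}$ on antisymmetric functions.
\end{proof}

Since $K\geq4$ on $\Ran\QQ$, we conclude that for $\eps$ below an absolute constant and $a^2N\leq3$,
\begin{equation}\label{coerc}
\QQ H\QQ\geq\tfrac12K\quad\text{on }\Ran\QQ .
\end{equation}

\subsection{The two-body problem}

For bounded $\phi$ on $[0,a]$ define
\[
(G_\ell\phi)(r)=-\frac12\int_r^a\frac1{\rho_\ell(s)}\int_0^s\phi\rho_\ell\,dt\,ds\quad(r\leq a),
\]
and $G_\ell\phi=0$ for $r>a$. Then $\A_\ell G_\ell\phi=-\phi$ on $(0,a)$ and $\|G_\ell\phi\|_\infty\leq Ca^2\|\phi\|_\infty$. The derivative of $G_\ell\phi$ vanishes at $r=a$ exactly when $\int\phi\rho_\ell=0$.

Under (A), with $\eps$ small, the equation $f_\ell=1+G_\ell(vf_\ell)$ has a unique bounded solution. Condition (B) is equivalent to
\begin{equation}\label{B}
\int vf_\ell\,\rho_\ell\,dr=0,\qquad\ell=1,3 .
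\end{equation}
The functions $u_\ell=f_\ell-1$ are supported in $[0,a]$ and are $O(\eps)$.

\begin{lemma}\label{lem:tune}
For small $\eps$ and all $a\leq1$ there are $s_1,s_3=O(\eps)$ such that \eqref{family} satisfies {\rm(B)}.
\end{lemma}

\begin{proof}
For $|s_1|,|s_3|\leq1$, the left side of \eqref{B} is continuous in $(s_1,s_3)$ and, by \eqref{w}, equals $\eps a^{2\ell}(s_\ell+O(\eps))$. Brouwer's fixed point theorem gives a common zero.
\end{proof}

We define two-body operators
\begin{equation}\label{T}
P'_{ij}=\Pl_{ij}^{(1)}+\Pl_{ij}^{(3)},\qquad T_{ij}=\sum_{\ell=1,3}u_\ell(|x_i-x_j|)\,\Pl^{(\ell)}_{ij}.
\end{equation}
By \eqref{cluster}, $\|T_{ij}\|\leq C\eps a^2$. Condition (B) says that
\begin{equation}\label{scat}
(h_i+h_j+v_{ij})T_{ij}=-v_{ij}P'_{ij}.
\end{equation}

\subsection{The three-body coupling}

For three particles put
\begin{equation}\label{R}
R=\sum_{ij\neq kl}v_{kl}T_{ij}\,\Pi,
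\end{equation}
where the sum runs over the six ordered pairs of distinct pairs. By symmetry, $\Pi R$ is a multiple of $\Pi$. The following computation is the origin of \eqref{g0}.

\begin{lemma}\label{lem:g}
Let $v$ satisfy {\rm(A)}. Let $u_1,u_3$ be supported in $[0,a]$ and $O(\eps)$, with $\A_1u_1=-v+O(\eps^2a^{-2})$ on $(0,\infty)$. Define $R$ by \eqref{T} and \eqref{R}. Then
\[
\Pi R=\big(g_0+O(\eps^3a^8+\eps^2a^{10})\big)\Pi .
\]
\end{lemma}

\begin{proof}
Put $\zeta=z_1-z_2$ and $\xi=z_1-z_3$, so that $\Delta=\zeta\xi(\xi-\zeta)$. With $Z=(z_1+z_2)/2$ we also have $\Delta=\zeta(Z-z_3)^2-\zeta^3/4$. Hence $T_{12}$ replaces $\Delta$ by $u_1\Delta+\frac14(u_1-u_3)\zeta^3$.

The Gaussian weight in the relative coordinates is $\gamma=\exp(-\sum|z_i-c|^2)$, where $c$ is the center of mass. The change of variables to $(c,\zeta,\xi)$ has Jacobian one, and $\int_{\C^3}|\Delta|^2\rme^{-\sum|z_i|^2}=12\pi^3$. Therefore $\iint|\Delta|^2\gamma\,d\zeta\,d\xi=36\pi^2$.

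The six terms in \eqref{R} contribute equally, so the multiple in question is
\[
\frac6{36\pi^2}\iint v(|\xi|)\,\bar\Delta\,\Big[u_1(|\zeta|)\Delta+\tfrac14(u_1-u_3)(|\zeta|)\,\zeta^3\Big]\gamma\,d\zeta\,d\xi .
\]
We replace $\gamma$ by $1$, at the cost $O(\eps^2a^{10})$. The second term then vanishes upon integration over the argument of $\xi$. The first gives
\begin{equation}\label{two}
\frac1{6\pi^2}\Big[\int|\xi|^4v\int|\zeta|^2u_1+\int|\xi|^2v\int|\zeta|^4u_1\Big].
\end{equation}

Now test the equation for $u_1$ against $1$ and against $r^2$, with the weight $\rho_1$. Since $\A_11=0$ and $\A_1r^2=-16+4r^2$, we obtain
\[
\int|\xi|^2v=O(\eps^2a^2+\eps a^4),\qquad\int|\zeta|^2u_1=\frac1{16}\int|\xi|^4v+O(\eps^2a^4+\eps a^6).
\]
Inserting this in \eqref{two} proves the lemma.
\end{proof}

Still for three particles, let $V=\sum v_{ij}$ and define the corrector
\begin{equation}
Y=-(\QQ H\QQ)^{-1}\QQ R,
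\end{equation}
which exists by \eqref{coerc}. For an operator $X$ we write $\|X\|_\pm=\|(K+1)^{\pm1/2}X\|$. By \eqref{cluster} we have $\|R\|\leq C\eps^2a^3$. The range of $R$ is supported in tubes, so \eqref{tube} and \eqref{coerc} give
\begin{equation}\label{Y1}
\|R\|_-+\|Y\|_+\leq C\eps^2a^4,\qquad\|VY\|\leq Ca^3 .
\end{equation}
Next, $Y=-K^{-1}\QQ(R+VY)$. The second bound in \eqref{tube} yields, by duality,
\begin{equation}\label{Y2}
\|Y\|\leq Ca^{3/2}\big(\|R\|+\|VY\|\big)\leq Ca^{9/2}.
\end{equation}
Finally, by \eqref{cluster},
\begin{equation}\label{Y3}
HY+R=\PP(R+VY),\qquad\|\PP(R+VY)\|\leq Ca^5\|R\|+Ca^2\|VY\|\leq Ca^5 .
\end{equation}

The operator $\PP(1+\sum T_{ij}+Y)^*R$ commutes with magnetic translations and rotations, and it vanishes on the complement of $\Ran\Pi$. It is therefore a multiple of $\Pi$, and we define $g$ by
\begin{equation}\label{g}
g\,\Pi=\PP\Big(1+\sum T_{ij}+Y\Big)^*R .
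\end{equation}
The number $g$ is real, since $R=H(1+\sum T_{ij})\Pi$ by \eqref{scat}, and $Y^*R$ is self-adjoint. The terms with $T_{ij}$ and $Y$ in \eqref{g} are $O(\eps^3a^8)$ and $O(\eps^4a^8)$, by \eqref{cluster} and \eqref{Y1}. Lemma~\ref{lem:g} and (C) now give $g=g_0(1+O(\eps+a^2))$. In particular, $g$ is positive and of order $a^8$ for fixed small $\eps$.

\subsection{Dressed states}

From here to the end of this section, constants may depend on $N$ and $\eps$. A matching $M$ is a set of disjoint pairs of particles, possibly empty. Put $T_M=\prod_{ij\in M}T_{ij}$, and define maps from $\Ran\PP$ to the domain of $K$ by
\[
\T_0=\sum_MT_M,\qquad\Y=\sum_{|I|=3}Y_I,\qquad\T=\T_0+\Y .
\]
Here $Y_I$, and $R_I$ below, act on the particles in $I$. Clearly $\|\T-1\|\leq Ca^2$.

\begin{proposition}\label{prop:dress}
On $\Ran\PP$ we have $\|H\T\|_-\leq Ca^{9/2}$ and $\|\T^*H\T-g\hf\|\leq Ca^{17/2}$.
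\end{proposition}

\begin{proof}
Let $\Psi,\Psi'\in\Ran\PP$ be normalized. We use the following consequence of \eqref{cluster}. Let $I$ be a set of $n\geq3$ particles that does not split any pair of $M$, and let $m$ pairs of $M$ lie outside $I$. Then
\begin{equation}\label{cl}
\|\chi_IT_M\Psi\|\leq Ca^{n+2+2m}.
\end{equation}
Indeed, the projections in $T_M$ preserve the relative degree of $I$, which is at least $3$, and each outer pair contributes $\|T_{ij}\|\leq Ca^2$. The bound improves by a factor $a$ if $\Pi_I^{(3)}\Psi=0$.

\emph{Step 1: the residual of $\T_0$.} By \eqref{scat},
\begin{equation}\label{res}
H\T_0\Psi=\sum_M\ \sum_{kl\text{ disjoint from }M}v_{kl}(1-P'_{kl})T_M\Psi+\sum_M\ \sum_{\substack{kl\notin M\\ kl\text{ meets }M}}v_{kl}T_M\Psi .
\end{equation}
In the first sum, the pair $kl$ is in the LLL with relative angular momentum at least $5$. By \eqref{cluster}, each term has norm $O(a^4)$.

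In the second sum, let $I$ consist of $k$, $l$ and their partners in $M$. By \eqref{cl} the term has norm $O(a^{n+2m})$. This is $O(a^4)$ unless $M$ is a single pair, in which case $n=3$ and we may replace $\Psi$ by $\Pi_I\Psi$ with an error $O(a^4)$. Thus
\begin{equation}\label{res2}
H\T_0\Psi=\sum_{|I|=3}R_I\Psi+\mathcal R\Psi,
\end{equation}
where $\mathcal R\Psi$ is a finite sum of functions of norm $O(a^4)$, each supported in a tube. By \eqref{tube}, $\|\mathcal R\|_-\leq Ca^5$.

\emph{Step 2: the residual of $\T$.} By \eqref{Y3},
\[
H\Y\Psi=-\sum_IR_I\Psi+\sum_I\sum_{kl\not\subset I}v_{kl}Y_I\Psi+O(a^5).
\]
If $k\notin I$, then $Y_I\Psi$ lies in the LLL as a function of $x_k$. Such a function $\psi$ satisfies $|\psi(x)|^2\leq\|\psi\|^2/\pi$. Hence, by \eqref{Y2},
\begin{equation}\label{spect}
\|\chi_{kl}Y_I\Psi\|\leq Ca\|Y\|\leq Ca^{11/2}.
\end{equation}
By \eqref{tube}, the double sum is therefore $O(a\cdot a^{-2}\cdot a^{11/2})$ in the norm $\|\cdot\|_-$. Together with \eqref{res2} this proves the first claim.

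\emph{Step 3: the energy.} We write
\[
\T^*H\T=\T_0^*H\T_0+\Y^*H\T_0+(H\T)^*\Y .
\]
The last term is $O(a^{17/2})$, by Step 2 and \eqref{Y1}. In the middle term, $\Y^*\mathcal R=O(a^9)$. For $I'\neq I$, the range of $R_I$ is supported in a tube $kl$ with $k\notin I'$, so $Y_{I'}^*R_I=O(a^{11/2}a^3)$ by \eqref{spect}. Hence
\[
\Y^*H\T_0=\sum_IY_I^*R_I+O(a^{17/2}).
\]

It remains to pair the terms of \eqref{res} with $T_{M'}\Psi'$, for a matching $M'$. Consider a term of the first sum in \eqref{res}. There are three cases.
\begin{itemize}
\item If $kl\in M'$, the scalar product vanishes, since the relative angular momenta of the pair differ.
\item If $kl$ is disjoint from $M'$, we may insert $P^{\geq5}_{kl}$ in front of $T_{M'}\Psi'$. The scalar product is then $O(a^6a^4)$.
\item Otherwise $\|\chi_{kl}T_{M'}\Psi'\|\leq Ca^5$ by \eqref{cl}, and the scalar product is $O(a^9)$.
\end{itemize}

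Each term of the second sum is supported where some triple $J$ is within distance $2a$. We enlarge $J$ by the partners of its elements in $M'$ and apply \eqref{cl}. This gives $\|\chi_JT_{M'}\Psi'\|\leq Ca^5$, and even $Ca^6$ unless all pairs of $M'$ lie in $J$. So the terms contained in $\mathcal R$ contribute $O(a^9)$. The term $R_J\Psi$, of norm $O(a^3)$, also contributes $O(a^9)$ unless all pairs of $M'$ lie in $J$.

Altogether,
\[
\T^*H\T=\PP\sum_I\Big(1+\sum_{ij\subset I}T_{ij}+Y_I\Big)^*R_I+O(a^{17/2}),
\]
and the sum equals $g\hf$ by \eqref{g}.
\end{proof}

\subsection{Convergence of the resolvents}

The operator $\mathcal S=\T\PP+\QQ$ satisfies $\|\mathcal S-1\|\leq Ca^2$. For small $a$ it is a bijection of $\Hh_N$, and of the form domain of $K$. For $\Psi\in\Ran\PP$ and $\Theta\in\Ran\QQ$, Proposition~\ref{prop:dress} gives
\[
g^{-1}|\langle\Theta,H\T\Psi\rangle|\leq Ca^{1/2}\big(\|\Psi\|^2+g^{-1}\|\Theta\|_+^2\big),
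\]
because $g$ is of order $a^8$. Let $\mathcal B=(\mu+\hf)\oplus(\mu+g^{-1}\QQ H\QQ)$ on $\Ran\PP\oplus\Ran\QQ$. By Proposition~\ref{prop:dress} and \eqref{coerc},
\[
(1-Ca^{1/2})\,\mathcal B\leq\mathcal S^*(\mu+g^{-1}H)\mathcal S\leq(1+Ca^{1/2})\,\mathcal B,
\]
where $C$ now also depends on $\mu$. We invert this inequality and use $\mathcal B^{-1}=(\mu+\hf)^{-1}\PP+O(g)$. This proves Theorem~\ref{thm:1}, with an error $O(a^{1/2})$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:1}]
Each sector of $\Ll$ in the LLL has finite dimension, so the first statement and the convergence of spectral projections follow from Theorem~\ref{thm:1}.

Choose $\lambda$ such that $\lambda L_N$ is smaller than every eigenvalue of $\hf$ in the LLL sectors with $0\leq L<L_N$. Among the finitely many sectors $0\leq L\leq L_N$, the lowest eigenvalue of $g^{-1}H+\lambda\Ll$ is then simple for small $a$ and tends to $\lambda L_N$. Its eigenvector tends to $\Psi_N^{\rm Pf}$.

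For $L>L_N$ the energy is at least $\lambda(L_N+1)-o(1)$, since $g^{-1}H\geq-o(1)$. For $L<0$ we have $K\geq4|L|$, and the energy tends to $+\infty$ uniformly in $L$ by Lemma~\ref{lem:form}.
\end{proof}

\section{Extension to large particle numbers}

In this section all constants are independent of $N$.

\subsection{Local operators}

Let $c^*(f)$ and $c(f)$ be the fermionic creation and annihilation operators. We call an operator \emph{local of size $M$} if it has the form
\begin{equation}\label{local}
A=\int d\nu(\omega)\int_{\R^2}dy\;c^*(f_1)\cdots c^*(f_n)\,c(f_{n+1})\cdots c(f_{2n}).
\end{equation}
Here $\nu$ is a positive measure of mass at most $M$, the degree $n=n(\omega)$ lies between $1$ and $4$, and the functions $f_j$ depend measurably on $(\omega,y)$ and satisfy
\[
|f_j(x)|\leq\rme^{-|x-y-y_j(\omega)|^2/4}
\]
for some points $y_j(\omega)$. No smoothness of the $f_j$ is required. We write $A^0$ for the operator obtained by replacing each $f_j$ by $pf_j$. Its $n$-body kernels are the compressions of those of $A$ to the LLL.

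\begin{lemma}\label{lem:local}
Let $A$ and $A'$ be local of sizes $M$ and $M'$.
\begin{enumerate}
\item On $\Hh_N$ we have $\|A\|\leq CMN$, and $|\langle A-A^0\rangle|\leq CM(N\langle K\rangle)^{1/2}$ in every normalized state.
\item If the degrees satisfy $n+n'\leq5$, then $[A,A']$ is local of size $CMM'$, with degree at most $n+n'-1$.
\item If $|b|\leq1$, then $[\sum_ib(x_i),A]$ is local of size $CM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Schur's test gives $\int|\langle f_j,\psi\rangle|^2dy\leq C\|\psi\|^2$. Hence
\[
\int\|c(f_j)\Psi\|^2dy\leq CN,\qquad\int\|c(qf_j)\Psi\|^2dy\leq C\Big\langle\sum_iq_i\Big\rangle\leq C\langle K\rangle .
\]
In each monomial we keep one creation and one annihilation operator, and bound the others in norm by $\|f_j\|\leq\sqrt{2\pi}$. In $A-A^0$ every term contains some $qf_j$, which we keep. The Cauchy--Schwarz inequality gives (1).

For (2), bring the commutator of two monomials into normal order. The terms without contractions cancel. Every other term contains a factor $\langle f_j,f'_k\rangle$, which is bounded by $C\exp(-|y+y_j-y'-y'_k|^2/8)$. We include $y'-y$ among the parameters $\omega$, and this Gaussian in the measure. The remaining bounded scalar factors can be absorbed in $f_1$.

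In (3), the commutator replaces one $f_j$ at a time by $bf_j$ or $\bar bf_j$.
\end{proof}

\begin{lemma}\label{lem:ex}
The operators $\hf$ and $\sum_{i<j}\Pl^{(\ell)}_{ij}$, $\ell\leq7$, are local of size $C$. If $\phi$ is a smooth radial function supported in $|x|\leq a$, with $|\partial^\alpha\phi|\leq Ma^{-|\alpha|}$ for $|\alpha|\leq2$, then $\sum_{i<j}\phi(x_i-x_j)\Pl^{(\ell)}_{ij}$ is local of size $CMa^\ell$.
\end{lemma}

\begin{proof}
Let $e_y=\tau_y\varphi_0$. By \eqref{coh}, $\Pl^{(\ell)}$ is a constant times the integral over $y$ of $|\zeta^\ell e_y\otimes e_y\rangle\langle\zeta^\ell e_y\otimes e_y|$. Expanding $\zeta^\ell=((z_1-y)-(z_2-y))^\ell$ gives the form \eqref{local}. The same argument applies to $\Pi$.

For the last claim, write $F(\zeta)=\phi(\zeta)\zeta^\ell$ as $\int\hat F(k)\rme^{\rmi k\cdot(x_1-x_2)}dk$. The created pair is then a superposition of the products $\rme^{\rmi k\cdot x}e_y\otimes\rme^{-\rmi k\cdot x}e_y$, whose factors have the same modulus as $e_y$. The norm $\|\hat F\|_1$ is invariant under dilations of $F$. It is therefore bounded by $C\|F(a\,\cdot)\|_{H^2}\leq CMa^\ell$.
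\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}}

Write $v=v^{(0)}+v^{(1)}$, where $v^{(0)}$ is the part of \eqref{family} that contains $w$. Then $|v^{(1)}|\leq C\eps^2a^{-2}$. We redefine the objects of \eqref{T}, using first-order correctors in four channels. With $\Lambda=\{1,3,5,7\}$, let
\[
u_\ell=G_\ell v^{(0)},\qquad P'=\sum_{\ell\in\Lambda}\Pl^{(\ell)},\qquad T_{ij}=\sum_{\ell\in\Lambda}u_\ell(|x_i-x_j|)\Pl_{ij}^{(\ell)} .
\]
By assumption, $\int v^{(0)}\rho_\ell=0$ for $\ell\in\Lambda$. Hence the $u_\ell$ are smooth on $\R^2$, and
\begin{equation}\label{first}
(h_i+h_j)T_{ij}=-v^{(0)}_{ij}P'_{ij},\qquad P_{ij}v^{(0)}_{ij}P'_{ij}=0 .
\end{equation}
Define
\[
X=\sum_{i<j}\big(v^{(0)}P'+P'v^{(0)}\big)_{ij},\qquad S=\sum_{i<j}(T_{ij}-T_{ij}^*),\qquad D=\sum_{i<j}\big(Pv^{(1)}P\big)_{ij},
\]
and $U=\rme^S$. By Lemma~\ref{lem:ex}, $X$ and $S$ are local of sizes $C\eps a^{-1}$ and $C\eps a$. The last two assertions of the theorem follow from the symmetries of $S$ and from Lemma~\ref{lem:local}.

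\emph{Step 1: splitting the potential.} Put $\mathcal E=H-K-X-D$. By \eqref{first}, its two-body kernel is
\[
(1-P')v^{(0)}(1-P')+\big(v^{(1)}-Pv^{(1)}P\big).
\]
On antisymmetric functions $1-P'=Q+P^{\geq9}$. Moreover,
\[
\pm(v^{(1)}-Pv^{(1)}P)\leq2\eps^{-1}Q|v^{(1)}|Q+\eps P|v^{(1)}|P .
\]
Lemma~\ref{lem:form} therefore gives
\begin{equation}\label{E}
\pm\mathcal E\leq C\eps K+C(\eps a^{18}+\eps^3)N .
\end{equation}
In the same way, since $v^{(0)}P'=Qv^{(0)}P'$, we get $\pm X\leq K+C\eps^2N$.

\emph{Step 2: conjugation.} By \eqref{first}, $[K,S]=-X$. This commutator is bounded on $\Hh_N$, so $U$ preserves the domain of $K$. Let $\alpha_t(A)=\rme^{-tS}A\rme^{tS}$ and $W=[X,S]$. Then
\[
\alpha_1(K)=K-\int_0^1\alpha_t(X)\,dt,\qquad\alpha_1(K+X)=K+\int_0^1t\,\alpha_t(W)\,dt .
\]
By Lemma~\ref{lem:local}, $W$ is local of size $C\eps^2$ and $[W,S]$ is local of size $C\eps^3$. It follows that
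\begin{equation}\label{conj}
\alpha_1(K)\leq2K+C\eps^2N,\qquad\|\alpha_1(K+X)-K-\tfrac12W\|\leq C\eps^3N .
\end{equation}
The first bound shows that \eqref{E} also holds for $\alpha_1(\mathcal E)$.

The part of $D$ with $\ell\leq7$ is local of size $C\eps^2$, and the rest has norm at most $C\eps^2a^{18}N$ by Lemma~\ref{lem:form}. Hence $\|\alpha_1(D)-D\|\leq C(\eps^3+\eps^2a^{18})N$. Lemma~\ref{lem:local}(1) gives $\pm(W-W^0)\leq\eps K+C\eps^3N$. Collecting terms,
\begin{equation}\label{coll}
\pm\big(U^*HU-K-D-\tfrac12W^0\big)\leq C\eps K+C(\eps a^{18}+\eps^3)N .
\end{equation}

\emph{Step 3: the effective interaction.} Only pairs $kl$ and $ij$ that coincide or overlap contribute to $W$. Let $I$ be their union and $P_I=\prod_{m\in I}p_m$. By \eqref{first}, $P_Iv^{(0)}_{kl}P'_{kl}=0$. Also $T_{ij}^*P_I=P_IT_{ij}^*P_I$. Therefore the contribution of these two pairs to $\frac12W^0$ is
\begin{equation}\label{ker}
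\re\big(P_IP'_{kl}v^{(0)}_{kl}T_{ij}P_I\big),\qquad\re A:=\tfrac12(A+A^*).
\end{equation}

Consider first $kl=ij$. Together with $D$ we obtain a two-body pseudo-potential with coefficients
\[
\frac1{2^\ell\ell!}\int\big(v^{(1)}+v^{(0)}u_\ell\,\mathbf 1(\ell\in\Lambda)\big)\rho_\ell\,dr .
\]
For $\ell=1,3$ we have $f_\ell=1+u_\ell+O(\eps^2)$, so \eqref{B} shows that the coefficient is $O(\eps^3a^{2\ell})$. For $\ell\geq5$ it is at most $C\eps^2a^{2\ell}/\ell!$ in modulus. By \eqref{count}, the two-body part has norm at most $C(\eps^3+\eps^2a^{10})N$.

For a triple $I$, the sum of the six terms \eqref{ker} preserves the relative degree $d$. For $d=3$ we have $P'_{kl}\Pi=\Pi$, and only $\ell=1,3$ occur in $T_{ij}\Pi$. So Lemma~\ref{lem:g} applies to $v^{(0)}$ and shows that the sum equals $(g_0+O(\eps^3a^8+\eps^2a^{10}))\Pi$. The difference between the values of $g_0$ for $v^{(0)}$ and for $v$ is within this error.

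For $d\geq4$ we use that $v^{(0)}_{kl}u_\ell(|x_i-x_j|)$ is bounded by $C\eps^2a^{-2}\chi_I$. Applying \eqref{cluster} on both sides bounds the norm of the sum by $C\eps^2a^{-2}(Ca)^{2d+4}/d!$. We sum over $d$ with \eqref{count} and arrive at
\[
\|D+\tfrac12W^0-g_0\hf\|\leq C(\eps^3+\eps^2a^{10})N .
\]
Since $g_0\geq c\,\eps^2a^8$, this and \eqref{coll} prove \eqref{main2}. \qed

\subsection{A density bound}

For Corollary~\ref{cor:2} we need to know that states with small $\hf$-energy per particle have filling factor at most $1/2$. For exact zero modes of Laughlin type, bounds of this kind are due to Lieb, Rougerie and Yngvason \cite{LRY}. We use instead the ordering of occupation patterns by dominance, as in \cite{BH}, and average a finite-dimensional inequality over the symmetry group, as in \cite{OAI,SK,ST}.

Let $n_j$ be the occupation number of $\varphi_j$. Let $A_m$ annihilate the normalized three-particle state with polynomial part $\Delta\cdot(z_1+z_2+z_3)^m$.

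\begin{lemma}\label{lem:dom}
For every positive multiple $J$ of $4$ there is $C_J$ such that, on Fock space,
\begin{equation}\label{dom}
\sum_{j<J}(J-j)\,n_j\leq\frac{J^2}4+J+1+C_J\sum_{m<3J}A_m^*A_m .
\end{equation}
\end{lemma}

\begin{proof}
Both sides involve only the orbitals $0,\dots,3J+2$, so we may work in the finite-dimensional Fock space of these orbitals. There it suffices to bound the left side by $J^2/4+J$ on the common kernel of the $A_m$, $m<3J$.

The operator $A_m$ removes triples $i<j<k$ with $i+j+k=m+3$, with coefficients proportional to $(j-i)(k-i)(k-j)/\sqrt{i!j!k!}\neq0$. Call a triple compact if $k-i\leq3$. For each $m$ there is exactly one compact triple, and it has the largest possible $i$ and the smallest possible $k$. Replacing it by another triple with the same sum does not decrease the sum of any convex function of the labels, and it strictly increases the sum of their squares.

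Let $\Phi\neq0$ lie in the common kernel. Among the occupation patterns with non-zero amplitude in $\Phi$, choose one that maximizes $\sum(J-j)_+n_j$ and, subject to this, $\sum j^2n_j$. Suppose that it contains a compact triple with $i<J$. The corresponding $m$ is less than $3J$. Since $A_m\Phi=0$, some pattern obtained by replacing this triple by another one with the same sum also has non-zero amplitude. This contradicts maximality.

So the chosen pattern has at most two particles in each block $\{4s,\dots,4s+3\}$ with $4s<J$. The maximum is therefore at most $\sum_{0\leq s<J/4}2(J-4s)=J^2/4+J$.
\end{proof}

\begin{proposition}\label{prop:dens}
Let $\Phi_N\in\Hh_N$ be normalized states of angular momentum $L\leq CN^2$, with $\langle K+\hf\rangle=o(N)$ as $N\to\infty$. Then $\liminf L/N^2\geq1$. If $L/N^2\to1$, then $\sigma_N(x)=\rho_{\Phi_N}(\sqrt Nx)$ converges weakly to $(2\pi)^{-1}\mathbf 1(|x|\leq\sqrt2)$.
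\end{proposition}

\begin{proof}
For one particle, $z=b^*+d$, where $b$ and $d$ are independent oscillator annihilation operators with $h=4d^*d$ and $\Ll=b^*b-d^*d$. Hence, for $t>0$,
\[
|x|^2\leq(1+t)(\Ll+1)+\tfrac14(2+t+t^{-1})h .
\]
With $t=1/N$ this gives $\int|x|^2\sigma_N\leq L/N^2+o(1)$. So the probability densities $\sigma_N$ are tight. Let $\sigma$ be a weak limit.

Let $\phi\geq0$ be smooth with compact support, and $\phi_N=\phi(\cdot/\sqrt N)$. We conjugate \eqref{dom} by $\tau_y$, multiply by $\phi_N(y)$ and integrate over $y$. Since $\int\tau_yA_m^*A_m\tau_y^*dy=\frac\pi3\hf$, the expectation of the right side is
\[
(J^2/4+J+1)\,N\int\phi+o(N).
\]
For the left side we use $\int|\tau_y\varphi_j\rangle\langle\tau_y\varphi_j|dy=\pi p$. By Schur's test,
\[
\int\phi_N(y)\,|\tau_y\varphi_j\rangle\langle\tau_y\varphi_j|\,dy=\pi\,p\phi_Np+O_j(N^{-1/2})
\]
in operator norm. Replacing $p\phi_Np$ by $\phi_N$ changes the many-body expectation by $O((N\langle K\rangle)^{1/2})=o(N)$. So the expectation of the left side is $\frac\pi2J(J+1)N\int\phi\,\sigma_N+o(N)$.

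Letting $N\to\infty$ and then $J\to\infty$ gives $\sigma\leq1/(2\pi)$. Among probability densities with this bound, the flat disc of radius $\sqrt2$ is the unique minimizer of $\int|x|^2\sigma$, and the minimum is $1$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:2}]
In each sector of $\Ll$ the operator $K$ has compact resolvent, so a ground state $\Psi$ exists. The state $\Phi=U^*\Psi$ lies in the same sector, and \eqref{main2} gives
\begin{equation}\label{last}
\tfrac12\langle K\rangle_\Phi+g_0\langle\hf\rangle_\Phi\leq E(N,L)+Ca\,g_0N .
\end{equation}

If $L\geq L_N$, the function $(\sum z_i)^{L-L_N}\Psi_N^{\rm Pf}$ is annihilated by $K$ and $\hf$. Its image under $U$ is a trial state which shows that $E(N,L)\leq Ca\,g_0N$. Now \eqref{last} gives the lower bound on $E(N,L)$, and also $\langle K+\hf\rangle_\Phi\leq CaN$. This bound carries over to $\Psi$, by \eqref{conj} and the last statement of Theorem~\ref{thm:2}. This proves (1).

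If (2) failed, there would be a sequence with $a\to0$, $N\to\infty$, $L\leq\lambda N^2$ and $E(N,L)\leq o(g_0N)$. By \eqref{last}, this contradicts Proposition~\ref{prop:dens}.

For (3), Proposition~\ref{prop:dens} applies to $\Phi$. By Theorem~\ref{thm:2}, $\|\rho_\Psi-\rho_\Phi\|_1\leq C\eps aN$, so the rescaled densities of $\Psi$ and $\Phi$ have the same limit.
\end{proof}

\end{document}
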